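\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathcal M}_{I,d}}
\newcommand{\C}{{\mathcal C}_I}
\newcommand{\J}{{\mathcal J}_I}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\on}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{exam}{Example}

\title{Presentations for the Homology of Polychromatic Configuration Spaces of $\R^d$}
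\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kosar found generators for the homology of polychromatic configuration spaces, as a left module over the homology of the little discs operad, when the ideal of allowed collisions is decreasing or has two colors. We treat every ideal in any number of colors. Over any field the module is finitely presented, and a minimal presentation can be read off from the homotopy Lie algebra of a single monomial ring. We obtain a closed formula for the Betti numbers and a complete list of generators for three colors. Over the integers, the module is finitely generated exactly when it is torsion free. This always holds for three colors and can fail for six.
\end{abstract}

\maketitle

\section{Introduction}

The no $k$-equal spaces of $\R^d$ consist of the configurations of labeled points in which every position holds fewer than $k$ points. Their homology was computed by Bj\"orner and Welker \cite{BW}. Dobrinskaya and Turchin \cite{DT}, extending work of Baryshnikov on the line, assembled these groups into a left module over the homology of the little discs operad. For $k\geq3$ they presented it by two generators and two relations.

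Kosar \cite{Ko} studied the polychromatic version, in which points have $m$ colors and an ideal $I\subset\N^m$ specifies the allowed collisions. He found generators for the left module when $I$ is decreasing and when $m=2$ \cite[Theorems 2.2 and 2.3]{Ko}. He also observed that new kinds of classes appear for $m=3$, and asked what the generators are in general and how many types of them are needed \cite[Sections 6 and 7]{Ko}.

We remove all restrictions on $I$ and $m$, and we determine relations as well as generators. The minimal generators and relations of the left module correspond bijectively to those of the homotopy Lie algebra of the monomial ring with basis $I$. They lie in an explicit finite set of arities, and for each $m$ only finitely many local patterns in $I$ produce generators. For $m\leq3$ we list these patterns. For larger $m$ we reduce them to a finite computation but do not list them. We do not treat cup products.

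The closest earlier work is the following. For $d=1$, Peeva, Reiner and Welker \cite{PRW} and Dobrinskaya \cite{Do} expressed the homology of the complement of a diagonal arrangement through a monomial ring with one variable for each \emph{point}. Stanton and Vylegzhanin \cite{SV2} recently presented the Yoneda algebras of several families of such rings, and Alpert and Manin \cite{AM} computed the homology of weighted no $k$-equal spaces of the line. Our main step is to pass from this infinite family of rings to one ring with a variable for each \emph{color}. On the algebraic side, Backelin \cite{Ba} proved that monomial rings have rational Poincar\'e series, and Backelin and Roos \cite{BR} proved that their Yoneda algebras are finitely presented. We borrow their method of removing one variable at a time by a Golod homomorphism. The role of least common multiples in that setting is also known \cite{Be,Ch}.

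Section \ref{prelim} contains the definitions and the statements of our theorems. In section \ref{config} we reduce from $\R^d$ to a Lie algebra that does not depend on $d$. Section \ref{general} gives the presentation and the Betti numbers for a general ideal. Three colors are treated in section \ref{tricolored} and integer coefficients in section \ref{integers}. Section \ref{further} lists what remains open, and one technical lemma is proved in the appendix.

\section{Preliminaries}\label{prelim}

We take $0\in\N$. Until section \ref{integers}, homology has coefficients in an arbitrary field $\F$ unless stated otherwise. For $\vec n\in\N^m$, put $|\vec n|=\sum n_j$.

\begin{defin}
An \emph{ideal} is a downward closed subset $I\subset\N^m$. We assume that it contains each unit vector $\vec e_j$, since otherwise color $j$ cannot occur. Elements of $\N^m\setminus I$ are \emph{forbidden}; a tuple with a negative entry is not forbidden. The minimal forbidden tuples are \emph{critical}, and they form a finite set $\C$. Let $\J$ be the finite set of coordinatewise maxima of nonempty subsets of $\C$.
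\end{defin}

\begin{defin}
A finite colored set $S$ has \emph{type} $\vec n$ if it has $n_j$ elements of color $j$. It is \emph{allowed} if $\vec n\in I$. The \emph{polychromatic configuration space} $\M(S)=\M(\vec n)$ is the space of maps $S\to\R^d$ all of whose fibers are allowed. We call $\vec n$ its \emph{arity}.
\end{defin}

Identify $\R^d$ with the open unit disc. The little discs operad $\B_d$ acts by placing configurations inside the discs:
\[
\B_d(r)\times\M(S_1)\times\dots\times\M(S_r)\to\M(S_1\sqcup\dots\sqcup S_r).
\]
This makes $H_*\M$ a left $H_*\B_d$-module. It agrees with the module of \cite{Ko} through the map that takes centers of discs. The action is generated by a product and a bracket of degree $d-1$; for $d=1$ the bracket is the commutator.

To fix signs, we tensor $H_*\M(S)$ with one line of degree $-d$ for each element of $S$, and call the result $\mathcal H_d(S)$. This operation is invertible, respects left modules, and twists permutations by $\mathrm{sgn}^d$. Formulas involving brackets are read in $\mathcal H_d$.

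\begin{defin}
Let $R_I=\F[t_1,\dots,t_m]/(t^{\vec c}:\vec c\in\C)$, and let $E_I=\Ext_{R_I}(\F,\F)$ be its Yoneda algebra. It is graded by cohomological degree $s$ and by multidegree $\vec n$. It is the enveloping algebra of the \emph{homotopy Lie algebra} $\pi_I$, a graded Lie algebra with a squaring operation on odd elements \cite[Section 10]{Av4}.
\end{defin}

The algebra $E_I$ is the cohomology of the cobar construction of $R_I$. This is the free associative algebra on primitive elements $u_{\vec a}$ of degree $1$, for $\vec a\in I\setminus\{0\}$, with
\begin{equation}\label{cobar}
\partial u_{\vec a}=\sum_{\vec a'+\vec a''=\vec a}u_{\vec a'}u_{\vec a''}.
\end{equation}
In each multidegree it is finite dimensional.

Choose a minimal homogeneous presentation of $\pi_I$, with generators $g_i$ and relations $\rho_l$. Let $\gamma_I(\vec n,s)$ be the number of generators of multidegree $\vec n$ and degree $s$.

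\begin{defin}
For each $g_i$ and each colored set $S$ whose type is the multidegree of $g_i$, introduce a symbol $g_i\on S$, natural under color-preserving bijections. For sets of other types put $g_i\on S=0$. Extend the notation linearly to Lie expressions by
\begin{equation}\label{rules}
[f,g]\on S=\sum_{(S',S'')}[f\on{S'},g\on{S''}],\qquad
f^2\on S=\sum_{\{S',S''\}}[f\on{S'},f\on{S''}].
\end{equation}
The sums run over ordered and unordered decompositions $S=S'\sqcup S''$, respectively.
\end{defin}

Our main theorem is the following.

\begin{theorem}\label{main}
Let $I\subset\N^m$ be any ideal and let $d\geq1$.
\begin{enumerate}
\item[(a)] The left module $H_*\M$ has a minimal presentation with generators $g_i\on S$ and relations $\rho_l\on S=0$. If $g_i$ has degree $s$ and multidegree $\vec n$, then
\[
g_i\on S\in H_{(|\vec n|-1)d-s+1}\M(\vec n).
\]
\item[(b)] Each generator has arity $\vec e_j$ or an arity in $\J$. Each relation has an arity with $n_j\leq N_j+1$ for all $j$, where $N_j=\max(\{1\}\cup\{c_j:\vec c\in\C\})$.
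\item[(c)] Let $\vec n\in\J$, and put $n'_j=\min(n_j,3)$. Let $I'$ consist of the tuples that land in $I$ when $n_j-n'_j$ is added to each nonzero coordinate $j$. Then $\gamma_I(\vec n,s)=\gamma_{I'}(\vec n',s)$ for all $s$.
\end{enumerate}
\end{theorem}

\begin{cor}
The left module $H_*\M$ is finitely presented. It is generated by the groups $H_0\M(\vec e_j)$ and the groups $H_*\M(\vec n)$ for $\vec n\in\J$.
\end{cor}

Part (c) says that the generators of arity $\vec n$ see $I$ only on the grid $\prod_j\{0,n_j-2,n_j-1,n_j\}$. Thus each $m$ has finitely many types of generators, and all of them occur with at most three points of each color.

\begin{exam}
For $R_I=\F[t]/(t^k)$ with $k\geq3$, the Lie algebra $\pi_I$ has generators $\xi,\eta$ of multidegrees $1,k$, and relations $\xi^2$ and $[\xi,\eta]$. By \eqref{rules} these become $[x_1,x_2]=0$ and the generalized Jacobi relation of \cite{DT}. In general, the generators with $s\leq2$ are single points and spheres in critical arities. So the conclusion of Kosar's theorem for decreasing ideals holds for $I$ exactly when $\pi_I$ is generated in degrees $1$ and $2$.
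\end{exam}

To state the formula for Betti numbers, write
\[
p_I(x,z)=\sum_{\vec n,s}\dim (E_I)^s_{\vec n}\,x^{\vec n}z^s
=\frac{\prod_j(1+zx_j)}{\sum_{\vec a}b_{\vec a}(z)x^{\vec a}}.
\]
The denominator is a polynomial \cite{Ba}. Berglund \cite[Theorem 1]{Be} gives it explicitly in terms of simplicial complexes on subsets of $\C$; in particular $b_{\vec a}=0$ unless $\vec a\in\J\cup\{0\}$.

\begin{theorem}\label{betti}
Put
\[
\Phi_I(x,z)=\sum_{\vec a\in\J\cup\{0\}}b_{\vec a}(z)\prod_{j=1}^m\ \sum_{n\geq a_j}(-z)^{n-a_j}\frac{x_j^n}{n!}.
\]
For every ideal $I$ and every $d\geq1$,
\[
\sum_{\vec n,i}\dim H_i\M(\vec n)\,q^i\frac{x^{\vec n}}{n_1!\cdots n_m!}
=\exp\bigl(-q^{1-d}\log\Phi_I(q^dx,q^{-1})\bigr).
\]
\end{theorem}

For Stanley--Reisner rings, the same denominators govern the loop homology of polyhedral products \cite{SV1}. Our theorem on three colors needs two more notions.

\begin{defin}
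A tuple is \emph{split} if it is the sum of two critical tuples with disjoint supports. Let $\Gamma_{\vec n}$ be the graph whose vertices are the colors $j$ with $\vec n-\vec e_j$ forbidden but not critical, and in which distinct $i,j$ are adjacent when $\vec n-\vec e_i-\vec e_j$ is forbidden.
\end{defin}

\begin{theorem}\label{three}
Let $I\subset\N^3$ be any ideal, and write $\vec a=\vec n-(1,1,1)$. A minimal generating set of $H_*\M$ consists of the three single points and the following classes.
\begin{enumerate}
\item One class in $H_{(|\vec n|-1)d-1}\M(\vec n)$ if $\vec n$ is critical and $|\vec n|\geq3$.
\item $\kappa-1$ classes in $H_{(|\vec n|-1)d-2}\M(\vec n)$ if $\vec n$ is not split and $\Gamma_{\vec n}$ has $\kappa\geq2$ components.
\item One class in $H_{(|\vec n|-1)d-3}\M(\vec n)$ if $\vec a$ is a maximal element of $I$ and, whenever $\{i,j,l\}=\{1,2,3\}$,
\begin{enumerate}
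\item[(i)] at least one of $n_i\vec e_i$, $\ n_j\vec e_j+a_l\vec e_l$, $\ a_j\vec e_j+n_l\vec e_l$ lies in $I$, and
\item[(ii)] either $\vec n-\vec e_i$ is split, or both $\vec a-\vec e_i+\vec e_j$ and $\vec a-\vec e_i+\vec e_l$ are forbidden.
\end{enumerate}
\item One class in $H_{(|\vec n|-1)d-4}\M(\vec n)$ if, for every $i$, the tuple $n_i\vec e_i$ is critical, $\vec a-a_i\vec e_i$ lies in $I$, and $\vec a-\vec e_i$ is forbidden.
\end{enumerate}
\end{theorem}

For two colors, apply the theorem to $I\times\N$. Only (1) and (2) occur, and $\Gamma_{\vec n}$ has two components exactly when $(n_1-1,n_2-1)$ lies in the set $\mathcal D_I$ of \cite{Ko}. This recovers Kosar's bicolored theorem.

\begin{theorem}\label{integral}
For any ideal $I$ and any $d\geq1$, the following are equivalent:
\begin{enumerate}
\item[(a)] the left module $H_*(\M;\Z)$ is finitely generated;
\item[(b)] $H_*(\M(\vec n);\Z)$ is torsion free for all $\vec n$;
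\item[(c)] $H_*(\M(\vec n);\Z)$ is torsion free for all $\vec n\in\J$.
\end{enumerate}
These conditions hold for $m\leq3$, and Theorem \ref{three} is valid over $\Z$. There is an ideal in $\N^6$ for which they fail for every $d$.
\end{theorem}

\section{Homology of $\B_d$ and Its Left Modules}\label{config}

A \emph{twisted} vector space is a functor from finite colored sets and bijections to graded vector spaces. The tensor product is
\[
(V\otimes W)(S)=\bigoplus_{S=S'\sqcup S''}V(S')\otimes W(S''),
\]
and a left module over an operad is an algebra over it in this category. If $V(\emptyset)=0$, the symmetric groups permute the summands of its tensor powers freely. For twisted Lie algebras with $\fg(\emptyset)=0$, the following therefore hold in every characteristic \cite{St}. The associated graded algebra of $U\fg$ is $\Sym\fg$ (the PBW theorem), and the primitives of $U\fg$ are $\fg$. The functor $\Sym$ commutes with homology, and hence so does $U$.

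By Cohen's theorem \cite{Co}, $H_*\B_d$ is the associative operad for $d=1$ and the Poisson operad with bracket of degree $d-1$ for $d>1$. Raising degrees by $d-1$ thus turns a left module into a twisted Lie algebra. The left adjoint $U_d$ of this functor is $U$ for $d=1$. For $d>1$, $U_d\fg$ is the symmetric algebra on $\fg$ with degrees lowered by $d-1$.

\begin{defin}
Let $\Omega$ be the free twisted associative algebra on elements $u_B$ of homological degree $-1$, one for each nonempty allowed set $B$, with
\begin{equation}\label{twisted}
\partial u_B=\sum_{(B',B'')}u_{B'}u_{B''}=\sum_{\{B',B''\}}[u_{B'},u_{B''}].
\end{equation}
Here $B=B'\sqcup B''$ and both parts are nonempty. The free Lie algebra on the $u_B$ is a subcomplex. Let $L$ be its homology, and let $L^s$ be the part of word length $s$. Then $H(\Omega)=UL$.
\end{defin}

\begin{lemma}\label{envelope}
There is an isomorphism of left modules $\mathcal H_d\cong U_dL$. It places $L^s(S)$ in $H_{(|S|-1)d-s+1}\M(S)$.
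\end{lemma}

For $d=1$ this is in \cite{PRW,Do}. Additively it is a form of the Goresky--MacPherson formula \cite{GM}, and related descriptions by Lie algebras appear in \cite{Kn,Pe}. We give a proof because we need the module structure over every field.

\begin{proof}
Let $F^r\subset\M(S)$ be the open set of configurations that occupy at least $r$ positions. Then $F^r\setminus F^{r+1}$ is a closed submanifold of $F^r$. It is the disjoint union, over partitions of $S$ into $r$ allowed blocks, of the ordinary configuration spaces of the blocks. On each piece the normal bundle is trivial, with fiber $\bigoplus_B(\R^d)^B/\R^d$.

The action of $\B_d$ adds the numbers of occupied positions. It acts on these strata as it does on ordinary configuration spaces, and it rescales each normal summand by a positive number. By the Thom isomorphism, we obtain a spectral sequence of left modules converging to $\mathcal H_d$ whose first page is free. It has one generator $u_B$ for each nonempty allowed $B$, of degree $d(|B|-1)-d|B|=-d$. The differential $\delta^j$ raises $r$ by $j$.

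The class $u_B$ is a disc normal to the small diagonal of $(\R^d)^B$. Its boundary meets the stratum $\{B',B''\}$ transversally, in the $(d-1)$-sphere on which the two clusters circle each other. Hence
\[
\delta^1u_B=\sum_{\{B',B''\}}\epsilon(B',B'')[u_{B'},u_{B''}],\qquad \epsilon(B',B'')=\pm1.
\]
The equation $\delta^1\delta^1=0$ says that the commutative product $u_{B'}^*u_{B''}^*=\epsilon(B',B'')u_B^*$ on the dual lines is associative. Normalize $u_B^*$ to be the product of the $u^*_{\{b\}}$ for $b\in B$. This choice is natural under bijections and makes every $\epsilon$ equal to $1$. So $\delta^1$ is given by \eqref{twisted}, and the second page is $U_dL$.

If $d=1$, the part of the first page with $r$ blocks lies in degree $-r$. There are then no further differentials and no extension problems.

Suppose $d>1$. A product of $c$ Lie words with $r$ letters in total has degree $-r-(d-1)c$. If $\delta^j$ sends an element of $L$ to a nonzero term with $c$ factors, then $j-1=(d-1)(1-c)\leq0$. Thus the higher differentials vanish on $L$, and being derivations they vanish everywhere.

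The same count shows that filtration $s+1$ is zero in degree $-s-(d-1)$. Each element of $L^s$ therefore has a unique lift to filtration $s$ of $\mathcal H_d$. By uniqueness, these lifts form a map of twisted Lie algebras. The adjoint map $U_dL\to\mathcal H_d$ is an isomorphism on associated graded objects, and the filtration is finite in each arity.
\end{proof}

\section{General Polychromatic Configuration Spaces}\label{general}

\subsection{Splitting a Color}

For a monomial ring $R$, write $E_R=\Ext_R(\F,\F)$. Fix a color $j$. Let $A\subset R_I$ be the subring generated by the other variables, and let $\fa_r=\{f\in A:ft_j^r=0\}$. Then
\[
0=\fa_0\subset\fa_1\subset\fa_2\subset\cdots,\qquad \fa_1\neq A,
\]
and $\fa_r=\fa_{r-1}$ unless some critical tuple has $j$-th coordinate $r$. For a nonempty finite set of variables $X$, let $\fn=(X)\subset\F[X]$ and put
\[
P=A\otimes\F[X],\qquad \fb=\sum_{r\geq1}\fa_r\otimes\fn^r,\qquad R=P/\fb .
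\]
For $X=\{t_j\}$ we have $R=R_I$. In general, $R$ is the ring of the ideal obtained from $I$ by splitting color $j$ into interchangeable colors indexed by $X$. This is an expansion in the sense of Bayati and Herzog \cite{BH}. Let $\sigma:\F[X]\to\F[t_j]$ send every variable to $t_j$.

\begin{lemma}\label{technical}
Let $W$ be the $E_P$-module $\Ext_P(\fb,\F)$, with cohomological degrees raised by $2$.
\begin{enumerate}
\item[(a)] $W$ has a finite filtration by submodules with quotients
\[
\Ext_A(\fa_r/\fa_{r-1},\F)\otimes\Ext_{\F[X]}(\fn^r,\F),\qquad r\geq1,
\]
shifted in the same way, on which $E_P=E_A\otimes E_{\F[X]}$ acts factorwise.
\item[(b)] There is a long exact sequence, preserving degree and multidegree,
\[
\cdots\to\Tor_{p+1}^{E_P}(\F,\F)\to\Tor_{p-1}^{E_P}(\F,W)\to\Tor_p^{E_R}(\F,\F)\to\Tor_p^{E_P}(\F,\F)\to\cdots.
\]
\end{enumerate}
Both are natural with respect to $\sigma$.
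\end{lemma}

The proof is in the appendix. We also need a standard computation over the exterior algebra $\Lambda=E_{\F[X]}$. For $r\geq0$, the module $\Ext_{\F[X]}(\fn^r,\F)$ is the cohomology of the truncated dual Koszul complex
\[
\cdots\to\Lambda\otimes\F[X]_{r+1}^*\to\Lambda\otimes\F[X]_r^*.
\]
This complex is exact except at its right end, so it is a minimal free resolution over $\Lambda$. Hence, naturally in $\sigma$,
\begin{equation}\label{koszul}
\Tor_i^\Lambda\bigl(\F,\Ext_{\F[X]}(\fn^r,\F)\bigr)=\F[X]_{r+i}^*.
\end{equation}
The case $r=0$ gives $\Tor^\Lambda(\F,\F)$.

Now let $S$ be a colored set. By \eqref{cobar} and \eqref{twisted}, the assignment
\begin{equation}\label{spread}
u_{\vec a}\longmapsto\sum_{B\subset S\text{ of type }\vec a}u_B
\end{equation}
defines a map of differential graded algebras from the cobar construction of $R_I$ to $\bigoplus_{S'\subset S}\Omega(S')$. In the target, elements on overlapping sets have product zero. The next lemma is the key to all of our results.

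\begin{lemma}\label{compare}
If $S$ has type $\vec n$, then for every $p$ the map \eqref{spread} induces an isomorphism
\[
\Tor_p^{E_I}(\F,\F)_{\vec n}\ \cong\ \Tor_p^{UL}(\F,\F)(S)
\]
that preserves the degree $s$.
\end{lemma}

\begin{proof}
We first split one color. Fix $\alpha\in\N^X$ and put $n=|\alpha|$. The map $\sigma$ sends each term of Lemma \ref{technical} for $\{t_j\}$ to the corresponding term for $X$. Restrict this map to $t_j$-degree $n$, and follow it by projection to $X$-multidegree $\alpha$. Call the result the comparison map. Since everything is multigraded, the comparison maps commute with all the long exact sequences involved.

On \eqref{koszul}, the comparison map is zero on both sides unless $r+i=n$. In that case it is dual to the map $\F x^\alpha\to\F t_j^n$ given by $x^\alpha\mapsto t_j^n$, so it is bijective. By the K\"unneth formula it is bijective on $\Tor^{E_P}(\F,\F)$, and on $\Tor^{E_P}(\F,-)$ of each quotient in Lemma \ref{technical}(a). The five lemma makes it bijective on $\Tor^{E_P}(\F,W)$. Lemma \ref{technical}(b) and the five lemma then make it bijective on $\Tor^{E_R}(\F,\F)$.

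Now discard the colors that do not occur in $S$, which changes neither side. Split the remaining colors one after another, each into the elements of $S$ of that color. We reach a ring $R_S$ with one variable for each element of $S$. The composite of the comparison maps is an isomorphism
\[
\Tor_p^{E_I}(\F,\F)_{\vec n}\to\Tor_p^{E_{R_S}}(\F,\F)_{(1,\dots,1)}.
\]
The bar complex computing the target involves only multidegrees with entries $0$ and $1$. In those multidegrees, the cobar construction of $R_S$ is $\Omega$ evaluated on subsets of $S$, and the map of cobar constructions is \eqref{spread}.
\end{proof}

\subsection{Homology of $\M$}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
(a) For $f\in E_I$, let $f\on S\in UL(S)$ be the component on $S$ of its image under \eqref{spread}. This is natural under bijections, and
\[
(fg)\on S=\sum_{(S',S'')}f\on{S'}\,g\on{S''},
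\]
which implies \eqref{rules}. Since \eqref{spread} sends primitive generators to primitive elements, $f\on S$ is primitive whenever $f$ is. Hence $g_i\on S\in L(S)$.

For a connected algebra, $\Tor_1(\F,\F)$ is the space of indecomposables. If the algebra is $T/\mathfrak r$, with $T$ free on minimal generators, then $\Tor_2(\F,\F)=\mathfrak r/(T_+\mathfrak r+\mathfrak rT_+)$, naturally in maps of presentations. The same holds for twisted algebras.

By PBW, the $g_i$ and $\rho_l$ form a minimal presentation of $E_I=U\pi_I$. They therefore give bases of its $\Tor_1$ and $\Tor_2$. Lemma \ref{compare} for $p=1$ shows that the $g_i\on S$ minimally generate $UL$. The formula for $(fg)\on S$ lifts \eqref{spread} to the free algebras on these generators. Lemma \ref{compare} for $p=2$ then shows that the $\rho_l\on S$ are minimal defining relations.

These relations are Lie expressions, so by PBW the same presentation defines $L$. The functor $U_d$ preserves presentations because it is a left adjoint. It reflects isomorphisms, so no generator or relation becomes redundant. Lemma \ref{envelope} completes the proof of (a).

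(b) Take $X=\{t_j\}$, and suppose $\Tor_p^{E_I}(\F,\F)_{\vec n}\neq0$. By Lemma \ref{technical} and \eqref{koszul}, one of the following holds:
\begin{itemize}
\item $\Tor_p^{E_P}(\F,\F)_{\vec n}\neq0$, in which case $n_j\leq p$;
\item $n_j=c_j+i$ for some $\vec c\in\C$ and some $0\leq i\leq p-1$.
\end{itemize}
For $p=2$ this is the bound on relations.

Let $p=1$ and $|\vec n|\geq2$. Multidegrees $\leq\vec n$ are unchanged if we discard the critical tuples that are not $\leq\vec n$, so we may assume there are none. Let $n_j>0$. The only indecomposable of $E_A\otimes\Lambda$ of positive $t_j$-degree has multidegree $\vec e_j$, so the second case holds and $n_j=c_j$ for some critical $\vec c\leq\vec n$. As this is true for every such $j$, we have $\vec n\in\J$.

(c) It suffices to shorten one color $j$ with $n=n_j>3$ at a time. Take $X=\{t_j\}$, and let $\xi$ generate $\Lambda$. In $t_j$-degrees at least $3$, both $\Tor_1^{E_P}(\F,\F)$ and $\Tor_2^{E_P}(\F,\F)$ vanish. By Lemma \ref{technical}(b), the indecomposables of $E_I$ in $t_j$-degree $n$ are
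\begin{equation}\label{local}
W_n\big/\bigl((E_A)_+W_n+\xi W_{n-1}\bigr).
\end{equation}

Tensor $\fb$ with the Koszul complex on $t_j$. In $t_j$-degree $r$ we get the two-term complex of $A$-modules $C_r=(\fa_{r-1}\hookrightarrow\fa_r)$, and $W_r=\Ext_A(C_r,\F)$ up to the shift. The element $\xi$ acts through the map $C_r\to C_{r-1}[1]$ that is the identity on $\fa_{r-1}$. Thus \eqref{local} depends only on $A$ and $\fa_{n-2}\subset\fa_{n-1}\subset\fa_n$.

For the shortened ideal, the ring $A$ is the same and these three ideals become $\fa_1\subset\fa_2\subset\fa_3$. That ideal contains $\vec e_j$, because $n$ is the $j$-th coordinate of a critical tuple of the original ideal, so that $(n-2)\vec e_j\in I$. Its indecomposables in $t_j$-degree $3$ are therefore also given by \eqref{local}.
\end{proof}

\subsection{Betti Numbers}

\begin{proof}[Proof of Theorem \ref{betti}]
Write $1/p_I=\sum c_{\vec n}(z)x^{\vec n}$. Expanding $\prod_j(1+zx_j)^{-1}$ gives
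\[
\Phi_I=\sum_{\vec n}c_{\vec n}(z)\frac{x^{\vec n}}{n_1!\cdots n_m!}.
\]
The Euler characteristic of the bar complex of $E_I$ shows that
\[
c_{\vec n}(z)=\sum_{p,s}(-1)^p\dim\Tor_p^{E_I}(\F,\F)^s_{\vec n}\,z^s.
\]
Exponential generating functions are multiplicative on twisted tensor products. So the same argument for $UL$, with Lemma \ref{compare}, shows that $UL$ has exponential generating function $1/\Phi_I$. By PBW, that of $L$ is $-\log\Phi_I$. Lemma \ref{envelope} places $L^s(S)$ in degree $d|S|-s+1-d$, and $U_d$ exponentiates the generating function.
\end{proof}

For ordinary configuration spaces $\Phi_I=1-zx$, and the formula gives the familiar Poincar\'e polynomials $\prod_{i<n}(1+iq^{d-1})$.

\section{Tricolored Configuration Spaces}\label{tricolored}

In this section $m=3$. By Theorem \ref{main}, we must compute the numbers $\gamma_I(\vec n,s)$.

\subsection{Koszul Homology}

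Let $H=\Tor^{\F[t]}(R_I,\F)$ be the homology algebra of the Koszul complex $R_I\otimes\Lambda(\eps_1,\eps_2,\eps_3)$. Put $\bar H=H_+/H_+^2$, and let $\iota_j$ denote contraction of $\eps_j$.

Let $\Delta_{\vec n}$ be the simplicial complex of sets $\tau$ of colors with $\vec n-\sum_{j\in\tau}\vec e_j$ forbidden. In multidegree $\vec n\neq0$, the Koszul complex is the augmented chain complex of the simplex on the support of $\vec n$, modulo $\Delta_{\vec n}$. Hence $H_i(\vec n)=\widetilde H_{i-2}(\Delta_{\vec n})$. If $n_j>0$, then every cycle of multidegree $\vec n$ is homologous to a multiple of $\eps_j$. So classes whose multidegrees have overlapping supports have product zero.

Let $(\F[t,Y],\partial)\to R_I$ be a multigraded minimal model. This is a resolution by a free graded commutative algebra with decomposable differential, where the variables $Y$ have positive degree. Let $V$ be the span of $Y$. By \cite[Theorem 4.2]{Av2}, $\pi_I^s$ is dual to the span of the variables of degree $s-1$, and the bracket and square are dual to the quadratic part of $\partial$. For $s\geq2$, the number $\gamma_I(\vec n,s)$ is therefore the dimension of the kernel of that quadratic part on $V_{s-1}(\vec n)$.

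For $w\in\F[Y]$ write
\[
\partial w\equiv\bar\partial w+\sum_jt_j\Theta_jw \pmod{(t)^2},
\]
and let $\bar\partial_2$ be the quadratic part of $\bar\partial$. Then $H=H(\F[Y],\bar\partial)$. The derivation $\Theta_j$ anticommutes with $\bar\partial$ and kills $V_1$. On $H$ it induces $\pm\iota_j$, since both compute the connecting map of $0\to\F\to\F[t_j]/(t_j^2)\to\F\to0$. For $s\geq3$ we have
\begin{equation}\label{kernel}
\gamma_I(\vec n,s)=\dim\{w\in V_{s-1}(\vec n):\bar\partial_2w=0,\text{ and every }\Theta_jw\text{ is decomposable}\}.
\end{equation}

For degree reasons, $\bar\partial$ vanishes on $V_1$ and $V_2$ and equals $\bar\partial_2$ on $V_3$. So decomposable elements of degree at most $3$ are sums of products of cycles. Taking linear parts therefore identifies $\bar H_i$ with $\ker(\bar\partial_2|V_i)$ for $i\leq3$. This proves the following.

\begin{lemma}\label{low}
For $s=3,4$, the number $\gamma_I(\vec n,s)$ is the dimension of the common kernel of the maps $\iota_j:\bar H_{s-1}(\vec n)\to\bar H_{s-2}(\vec n-\vec e_j)$.
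\end{lemma}

At most one variable in $Y$ has multidegree supported on the single color $i$. It exists when some power of $t_i$ vanishes in $R_I$, and its boundary is the least such power. Call it $y_i$.

\begin{lemma}\label{high}
For a suitable minimal model, the kernel of $\bar\partial_2$ on $V_{\geq4}$ has dimension at most one. It is nonzero exactly when $y_1,y_2,y_3$ exist, their pairwise products are nonzero in $H$, and their triple product is zero in $H$. It is then spanned by an element $w\in V_4$ with $\bar\partial w=y_1y_2y_3$.
\end{lemma}

\begin{proof}
Let $\widetilde R$ be the polarization of $R_I$, obtained by replacing $t_j^c$ with $t_{j,1}\cdots t_{j,c}$ in each critical monomial. The ring $R_I$ is the quotient of $\widetilde R$ by the regular sequence of differences $t_{j,r}-t_{j,1}$ \cite{Fr}. We obtain our model by specializing a multigraded minimal model of $\widetilde R$. This gives $\F[Y]$ a finer grading. Call the triple of degrees in $t_{1,1},t_{2,1},t_{3,1}$ the \emph{load}.

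Replacing each $t_{j,r}$ by its cube is a flat base change. It yields a minimal model of another monomial ring, in which the quadratic part of the differential is just $\bar\partial_2$. By Theorem \ref{main}(b) for that ring, $\ker(\bar\partial_2|V)$ lies in the fine degrees of least common multiples of the defining monomials of $\widetilde R$. So an element of this kernel of multidegree $\vec n$ has as its load the indicator vector of the support of $\vec n$. A variable outside the kernel has the fine degree of a product of two variables of lower degree. By induction, the load of every variable has the same support as its multidegree.

Since $H_{\geq4}=0$ and boundaries are decomposable, no cycle of degree at least $4$ has a nonzero linear part. In particular $\bar\partial$ is injective on $V_{\geq4}$. Let $w\in V_{\geq4}$ be nonzero and homogeneous with $\bar\partial_2w=0$. Each monomial of $\bar\partial w$ has at least three factors and load at most $(1,1,1)$. After scaling, $\bar\partial w=y_1y_2y_3$, and this determines $w$. If $y_1y_2=\bar\partial v$, then $w-vy_3$ would be a cycle with nonzero linear part. So the pairwise products are nonzero in $H$.

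Conversely, assume the stated conditions. Write $y_1y_2y_3=\bar\partial(w+f)$, with $w\in V_4$ and $f$ decomposable of load $(1,1,1)$. Each variable in $f$ has load $\vec e_i$ or $\vec e_j+\vec e_l$ with $j\neq l$. In the first case it is a cycle. In the second its boundary is a multiple of $y_jy_l$, which must be the zero multiple. Thus $\bar\partial f=0$ and $\bar\partial w=y_1y_2y_3$.
\end{proof}

\subsection{Homology of $\M$}

\begin{proof}[Proof of Theorem \ref{three}]
The generators with $s=1$ are the single points. There are four more cases.

\textbf{Case $s=2$.} The space $V_1$ has a basis whose boundaries are the critical monomials. The quadratic part of $t^{\vec n}$ vanishes exactly when $|\vec n|\geq3$.

\textbf{Case $s=3$.} A nonzero product in $H_2(\vec n)$ requires $\vec n$ to be split. If it is split, the two supports are faces of $\Delta_{\vec n}$ that cover its vertices. The product of the two classes is $\pm([i]-[j])$, with one vertex from each support, and this spans $\widetilde H_0(\Delta_{\vec n})$. So $\bar H_2(\vec n)$ is zero if $\vec n$ is split, and is $\widetilde H_0(\Delta_{\vec n})$ otherwise.

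The group $H_1(\vec n-\vec e_j)$ vanishes unless $\vec n-\vec e_j$ is critical. In that case $j$ is an isolated vertex of $\Delta_{\vec n}$, and $\iota_j$ takes its coefficient, up to sign. For $\vec n$ not split, the common kernel in Lemma \ref{low} is therefore $\widetilde H_0(\Gamma_{\vec n})$.

\textbf{Case $s=4$.} The group $H_3(\vec n)$ vanishes unless $\vec a$ is maximal in $I$, and it is then spanned by $h=t^{\vec a}\eps_1\eps_2\eps_3$. A nonzero class in $H_2$ involves at least two colors. So the only possible products are
\[
H_1(n_i\vec e_i)\cdot H_2(n_j\vec e_j+n_l\vec e_l).
\]
Both factors are nonzero exactly when the three tuples in (i) are forbidden, and the product is then spanned by $h$. Thus $h\neq0$ in $\bar H$ exactly when (i) holds for all $i$.

The class $\iota_ih$ is $\pm([j]-[l])\in\widetilde H_0(\Delta_{\vec n-\vec e_i})$. Since $\vec a\in I$, the pair $jl$ is not an edge. Hence $\iota_ih$ vanishes in $\bar H$ exactly when $\vec n-\vec e_i$ is split or both $ij$ and $il$ are edges. This is (ii).

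\textbf{Case $s\geq5$.} By Lemma \ref{high}, we may assume that $s=5$ and that each $n_i\vec e_i$ is critical. In the Koszul complex, $y_i$ corresponds to $t_i^{a_i}\eps_i$. The conditions of that lemma thus say that $\vec a-a_i\vec e_i\in I$ for all $i$ and that $\vec a$ is forbidden. Assume them, and let $\bar\partial w=y_1y_2y_3$. Each $\Theta_iw$ is a cycle. By \eqref{kernel}, there is a generator exactly when each $\Theta_iw$ vanishes in $\bar H_3(\vec n-\vec e_i)$.

If $\vec a-\vec e_i$ is forbidden, that group is zero. Suppose instead that $\vec a-\vec e_i\in I$, and reduce the model modulo $(t_i^2,t_j,t_l)$. Its homology becomes the Koszul homology of $R_I$ on these three elements. There $y_1y_2y_3$ corresponds to $\pm t^{\vec a-\vec e_i}\eps_1\eps_2\eps_3$, a nonzero cycle of top degree. In the reduced model $\partial w=y_1y_2y_3+t_i\Theta_iw$, so $\Theta_iw$ is nonzero in $H$. The tuples $a_i\vec e_i+a_j\vec e_j$ and $a_i\vec e_i+a_l\vec e_l$ lie in $I$, so (i) holds for the arity $\vec n-\vec e_i$. By the previous case, $\Theta_iw$ is nonzero in $\bar H$.

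So there is a generator exactly when every $\vec a-\vec e_i$ is forbidden. This already forces $\vec a$ to be forbidden, and we obtain (4).
\end{proof}

\begin{exam}
For Kosar's ideal $\{0,1,2\}^3\cup\{3\vec e_1,3\vec e_2,3\vec e_3\}$, the arity $(3,3,3)$ carries a generator of type (3). Removing any $3\vec e_i$ violates (i), which accounts for the asymmetry noted in \cite[Section 6]{Ko}. For $\C=\{3\vec e_1,3\vec e_2,3\vec e_3,(1,1,1)\}$, the four types occur in the arities $(1,1,1)$, $(3,1,1)$, $(3,3,1)$ and $(3,3,3)$, respectively.
\end{exam}

\section{Integer Coefficients}\label{integers}

For a coefficient ring $\Bbbk$, let $Q(\vec n;\Bbbk)$ be the quotient of $H_*(\M(\vec n);\Bbbk)$ by products and brackets of classes of smaller arities. The left module is finitely generated exactly when $Q(\vec n;\Bbbk)=0$ for all but finitely many $\vec n$.

\begin{proof}[Proof of Theorem \ref{integral}]
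Suppose there is torsion. Let $\vec n$ be a minimal arity in which it occurs, and let $p$ be a prime dividing its order. In smaller arities every mod $p$ class is the reduction of an integral class, while in arity $\vec n$ some class is not. Therefore
\begin{equation}\label{jump}
\dim Q(\vec n;\F_p)>\dim\bigl(Q(\vec n;\Z)\otimes\F_p\bigr)\geq\dim Q(\vec n;\Q).
\end{equation}
By Theorem \ref{main}(b), $\vec n\in\J$. So (c) implies (b), and the converse is clear.

If (b) holds, then $Q(\vec n;\Z)\otimes\F=Q(\vec n;\F)$ for every $\vec n$ and every field. The groups $Q(\vec n;\Z)$ are finitely generated, so Theorem \ref{main}(b) gives (a).

Next we show that torsion rules out (a). Let $\vec n$ be minimal as above. Up to homotopy equivalence, the chain complex of $\M(\vec n)$ has a summand with basis $u,v$ and $\partial v=Nu$, where $N>1$. The dual cochains give a class $\mu=u^*$ with coefficients in $\Z/N$ and an integral torsion class $\nu=v^*$.

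For $r\geq2$, let $S=S_1\sqcup\dots\sqcup S_r$ with each $S_l$ of type $\vec n$. Let $p_l:\M(S)\to\M(S_l)$ forget the other points, and put
\[
\lambda=p_1^*\mu\cdot p_2^*\nu\cdots p_r^*\nu\in H^*(\M(S);\Z/N).
\]
Placing configurations in disjoint discs gives a homotopy section of $(p_1,\dots,p_r)$. The cycle $N^{-1}\partial(v\otimes\dots\otimes v)$ therefore yields an integral class on which $\lambda$ takes the value $\pm1$.

We claim that $\lambda$ vanishes on all products and brackets of integral classes of smaller arities. These are images of cross products $\beta\times z'\times z''$ under the maps
\[
g:\B_d(2)\times\M(S')\times\M(S'')\to\M(S),
\]
with $S'$ and $S''$ nonempty. Call $S_l$ \emph{cut} if it meets both $S'$ and $S''$. In that case $p_lg$ factors through $\B_d(2)\times\M(S'\cap S_l)\times\M(S''\cap S_l)$, whose homology is torsion free by the minimality of $\vec n$. There are three possibilities.
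\begin{itemize}
\item Some $S_l$ with $l\geq2$ is cut. Then $g^*p_l^*\nu=0$, so $g^*\lambda=0$.
\item Only $S_1$ is cut. Then $g^*p_1^*\mu$ lifts to an integral class. As $r\geq2$, the class $g^*\lambda$ is the reduction of a torsion class, and so it vanishes on integral homology.
\item No $S_l$ is cut; say $S_1\subset S'$. Then $g^*\lambda=\pm1\times\lambda'\times\lambda''$, where $\lambda''$ is the reduction of a nonempty product of torsion classes. So $\lambda''$ vanishes on $z''$.
\end{itemize}
This proves the claim. Hence $Q(r\vec n;\Z)\neq0$ for all $r\geq2$, and (a) fails.

For $m\leq3$, the list in Theorem \ref{three} does not depend on the field. So \eqref{jump} is impossible, and (b) holds. In each degree, $Q(\vec n;\Z)\otimes\F$ then has the same dimension for all fields. Thus $Q(\vec n;\Z)$ is free of the listed rank.

Finally, take as colors the vertices of the six-vertex triangulation of $\R P^2$. Let $\C$ consist of the indicator vectors of the complements of its ten triangles. No two triangles are complementary, so any two of these complements meet. Every intersection of subspaces removed from $\M(1,\dots,1)$ is therefore a single diagonal, indexed by a union of complements. The proper part of the intersection lattice is thus opposite to the poset of nonempty intersections of triangles, which is the face poset of $\R P^2$. By the Goresky--MacPherson formula \cite{GM}, the reduced homology of this poset is a summand of $H^*(\M(1,\dots,1);\Z)$ after regrading. So there is $2$-torsion for every $d$.
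\end{proof}

\section{Further Questions}\label{further}

For his two classes of ideals, Kosar describes the cohomology ring by forests. Is there a similar description for every ideal, built from a presentation of $\pi_I$?

Theorem \ref{main}(c) makes the list of generators for each $m$ a finite problem. Is there a uniform combinatorial description of $\gamma_I(\vec n,s)$ that extends Theorem \ref{three}? Can every generator be represented by a product of spheres?

By Theorem \ref{integral}, the least number of colors for which torsion occurs is $4$, $5$ or $6$. Which is it?

\appendix
\section{Appendix}

Here we prove Lemma \ref{technical}. We use the following theorem on Golod homomorphisms, due to Levin and Avramov \cite{Le,Av1,Av3}. An \emph{acyclic closure} of $\F$ is Tate's resolution by a commutative differential graded algebra; it is a minimal free resolution \cite[Section 6]{Av4}.

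\begin{theorem}\label{golod}
Let $P\to R$ be a surjection of finitely generated connected graded commutative algebras, with kernel in $P_+^2$. Let $G$ be an acyclic closure of $\F$ over $P$. Suppose there are a homogeneous basis of $H_{>0}(R\otimes_PG)$ and a function $\mu$ from nonempty finite sequences of basis elements to $R_+(R\otimes_PG)$ such that $\mu(h)$ is a cycle representing $h$ and
\begin{equation}\label{massey}
\partial\mu(h_1,\dots,h_n)=\sum_{i=1}^{n-1}(-1)^{|\mu(h_1,\dots,h_i)|+1}\mu(h_1,\dots,h_i)\,\mu(h_{i+1},\dots,h_n).
\end{equation}
Then $E_R\to E_P$ is a surjection of Hopf algebras whose Hopf kernel is a free associative algebra.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{technical}]
Let $F$ be an acyclic closure of $\F$ over $A$. Let $K=\F[X]\otimes D$ be the Koszul complex, where $D$ is an exterior algebra. Then $G=F\otimes K$ is an acyclic closure of $\F$ over $P$.

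\textbf{Step 1: the filtration.} Put $\fb_r=\sum_{i\leq r}\fa_i\otimes\fn^i$. Comparing $X$-degrees gives
\[
\fb_r/\fb_{r-1}=(\fa_r/\fa_{r-1})\otimes\fn^r.
\]
Since $K$ is acyclic, the homology of $\fn^rK$ for $r\geq1$ is spanned by the elements $\partial y$ with $y\in\F[X]_{r-1}\otimes D_+$. By the K\"unneth formula, $H(\fb_rG/\fb_{r-1}G)$ is spanned by the classes $z\otimes\partial y$, where
\begin{equation}\label{pairs}
z\in\fa_rF,\qquad\partial z\in\fa_{r-1}F,\qquad y\in\F[X]_{r-1}\otimes D_+.
\end{equation}
Up to sign, such a class lifts to the cycle $\partial(z\otimes y)$ of $\fb_rG$, because $\partial z\otimes y\in\fb_{r-1}G$. So the connecting maps vanish. Dually, there are exact sequences of $E_P$-modules
\[
0\to\Ext_P(\fb_r/\fb_{r-1},\F)\to\Ext_P(\fb_r,\F)\to\Ext_P(\fb_{r-1},\F)\to0.
\]
We have $\fb_r=\fb$ for large $r$, and $\sigma$ preserves the $\fb_r$. This proves (a) and its naturality.

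\textbf{Step 2: the function $\mu$.} By Step 1, the cycles $\partial(z\otimes y)$ span $H(\fb G)$. The connecting map $H_{i+1}(R\otimes_PG)\to H_i(\fb G)$ is bijective for $i\geq0$. So $H_{>0}(R\otimes_PG)$ has a basis represented by homogeneous cycles $\mu(h)=z\otimes y$ as in \eqref{pairs}. Call $r$ the \emph{level} of $h$. Each $\mu(h)$ is annihilated by $\fn$. If the level is at least $2$, then $\mu(h)$ also lies in $\fn(R\otimes_PG)$.

If $h$ has level $1$, then $z$ is a cycle in $\fa_1F\subset A_+F$, and hence a boundary in $F$. So there is an element $\tilde h$ of the differential graded algebra $(F\otimes D,\partial\otimes1)$ with $\partial\tilde h=-\mu(h)$. The ideal $\fa_1F\otimes D$ of this algebra is also a differential subalgebra of $R\otimes_PG$, without unit, since $\fa_1\fn=0$ in $R$. For $n\geq2$ define
\[
\mu(h_1,\dots,h_n)=
\begin{cases}
\mu(h_1)\,\tilde h_2\cdots\tilde h_n\in\fa_1F\otimes D&\text{if all the levels are }1,\\
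0&\text{otherwise.}
\end{cases}
\]
The first formula follows a device of Petersen \cite{Pe}.

If all levels are $1$, then \eqref{massey} is the Leibniz rule. Otherwise, each product on the right of \eqref{massey} has a factor that is zero or lies in $\fn(R\otimes_PG)$. The other factor is annihilated by $\fn$, so both sides vanish. All values of $\mu$ lie in $R_+(R\otimes_PG)$, and $\fb\subset P_+^2$, because $\fa_1\neq A$. Thus Theorem \ref{golod} applies.

\textbf{Step 3: the exact sequence.} Let $T$ be the Hopf kernel of $E_R\to E_P$. A connected Hopf algebra is free over any Hopf subalgebra, so
\[
\Tor_i^{E_R}(E_P,\F)=\Tor_i^T(\F,\F).
\]
This is $\F$ for $i=0$, and it vanishes for $i\geq2$ because $T$ is free.

To identify the remaining module, let $\Omega_R\subset\Omega_P$ be the cobar constructions. The dual of the bar construction $B(\F,R,R)$ is a semifree resolution of $\F$ over $\Omega_R$. Extending scalars to $\Omega_P$ turns it into the dual of $B(\F,P,R)$. Hence there is an Eilenberg--Moore spectral sequence of $E_P$-modules
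\[
\Tor^{E_R}(E_P,\F)\Longrightarrow H\bigl(\Omega_P\otimes^{\mathbb L}_{\Omega_R}\F\bigr)=\Ext_P(R,\F).
\]
It converges because each multidegree is finite dimensional, and it degenerates because it has two columns. In nonzero multidegrees it gives isomorphisms of $E_P$-modules
\[
\Tor_1^{E_R}(E_P,\F)^s\cong\Ext_P^{s-1}(R,\F)\cong\Ext_P^{s-2}(\fb,\F).
\]
That is, $\Tor_1^{E_R}(E_P,\F)\cong W$.

The change of rings spectral sequence
\[
\Tor_p^{E_P}\bigl(\F,\Tor_i^{E_R}(E_P,\F)\bigr)\Longrightarrow\Tor_{p+i}^{E_R}(\F,\F)
\]
now has two rows, and it yields the long exact sequence in (b). Both spectral sequences come from bar constructions that are functorial in the pair $(P,\fb)$, so the sequence is natural with respect to $\sigma$.
\end{proof}

\end{document}
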